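\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cs}{\mathrm{C}^*}
\DeclareMathOperator{\Sat}{Sat}

\theoremstyle{definition}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{dfn}{Definition}
\newtheorem*{rmk}{Remarks}
\newtheorem*{que}{Questions}

\title[Diagonals with Prescribed Spectrum]{Diagonals with Prescribed Spectrum in $\mathcal{O}_2$ and Other Kirchberg Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L05}
\keywords{C$^*$-diagonal, Cuntz algebra, Kirchberg algebra, Cantor space, Hilbert cube}

\begin{document}

\begin{abstract}
We determine which compact metrisable spaces with a Cantor space or Hilbert cube factor are spectra of C$^*$-diagonals in $\mathcal{O}_2$. The answer is the same for every unital UCT Kirchberg algebra. It includes the Cantor space, its product with any homogeneous compactum, and every compact Hilbert cube manifold.
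\end{abstract}

\maketitle

\noindent
Kumjian's C$^*$-diagonals (\cite{Kum}) and Renault's Cartan subalgebras (\cite{Ren}) provide coordinates for C$^*$-algebras. A maximal abelian subalgebra $D\subset A$ is \emph{Cartan} if it contains an approximate unit, its normalisers generate $A$, and it is the image of a faithful conditional expectation. It is a C$^*$-\emph{diagonal} if in addition its pure states extend uniquely to $A$. In the separable case such an inclusion comes from a twisted \'etale groupoid on the spectrum of $D$, and diagonals correspond to principal groupoids. When $A$ is simple, all orbits of this groupoid are dense, so the spectrum has the following property.

\begin{dfn}
A space $X$ is \emph{locally self-similar} if, for every non-empty open set $V\subset X$, every point of $X$ has an open neighbourhood homeomorphic to an open subset of $V$.
\end{dfn}

It is much harder to see which spaces really occur in a given algebra. For the Cuntz algebra $\mathcal O_2$ of \cite{Cun}, a construction of Hjelmborg yields a diagonal with spectrum $\T\times\Omega$, where $\Omega$ denotes the Cantor space (see the account in \cite{SW}). In \cite{SW}, Sibbel and Winter found one with spectrum $\Omega$. Evington and Sibbel extended this to $\mathcal O_n$ for finite $n$ and to an uncountable family of Kirchberg algebras (\cite{ES1}), and they proved non-uniqueness results (\cite{ES2}). Other Kirchberg algebras had been treated in \cite{BCSS}. Recently, Evington and Sibbel (\cite{ES3}, \cite{ES4}) and, independently, Oyetunbi and Yang (\cite{OY}) showed that every Kirchberg algebra satisfying the Universal Coefficient Theorem (UCT) has a diagonal. There the spectrum is a finite-dimensional space which is an output of the construction. In the stably finite setting, Li has obtained Menger manifolds as spectra (\cite{LiM}).

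Here we prescribe both the algebra and the spectrum. Sibbel and Winter single out spectra which are universal and stable under products. There are two obvious candidates: $\Omega$, which maps onto every non-empty compact metrisable space, and the Hilbert cube $Q=[0,1]^\N$, which contains every one. We show that for spaces with either of them as a direct factor, local self-similarity is the only obstruction. Some hypothesis is needed, since the circle does not occur. A characterisation among all compact spaces remains open.

\medskip

We fix some terminology. A \emph{pair} is a C$^*$-diagonal in a separable nuclear C$^*$-algebra. A \emph{relation} on $M$ is a second countable, locally compact, Hausdorff, amenable, principal \'etale groupoid $G$ with unit space $M$, together with a twist which we suppress from the notation. We write its elements as (range, source), the orbit of $x$ as $[x]$, and the union of the orbits meeting $U$ as $\Sat(U)$. A set is \emph{wandering} if it meets every orbit at most once.

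Pairs are exactly the inclusions $C_0(M)\subset\Cs(G)$ (\cite{Kum}, \cite{Ren}, \cite{Tak}), and $\Cs(G)$ satisfies the UCT (\cite[Theorem 1.1]{BL}). Ideals and quotients of $\Cs(G)$ correspond to open and closed invariant sets. For open $U$, the algebra $\Cs(G|_U)$ is Morita equivalent to the ideal belonging to $\Sat(U)$.

A \emph{morphism} of pairs is an injective $^*$-homomorphism which maps the diagonal into the diagonal and normalisers to normalisers. It intertwines the expectations, whose kernels are densely spanned by normalisers of square zero. Sequential inductive limits of pairs along morphisms are pairs (\cite[Theorem 1.10]{Li}), and so are tensor products of pairs. An algebra is \emph{K-trivial} if both its K-groups vanish.

\medskip

The construction has two parts. Let $Z$ be $\Omega$ or $Q$. Given countable abelian groups $\Gamma_0,\Gamma_1$ and elements $u_0,u_1\in\Gamma_0$, a \emph{$Z$-model} for $(\Gamma_0,u_0,u_1,\Gamma_1)$ is a minimal relation $H$ on $\{0,1\}\times Z$ with $K_*(\Cs(H))\cong\Gamma_*$, such that the indicator function of $\{i\}\times Z$ has class $u_i$. We first show that $Z$-models always exist (Lemmas \ref{Cantor} and \ref{Cube}). In both cases we realise the K-theory by attaching K-trivial algebras, and then achieve minimality without changing it. For $Q$, the main difficulty is to make the class of a contractible compact open set vanish, and we do this with a twist.

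The second part (Lemma \ref{Space}) produces a minimal relation with the K-theory of a point on a given space $X\cong X\times Z$. We add copies of $Z$ to $X$ step by step. A model for $(\Z,0,1,0)$ acts on the new coordinates, with unit class $1$ near one orbit and unit class $0$ away from it. Taking tensor products then gives our result.

\begin{thm}
Let $X$ be a non-empty compact metrisable space which has the Cantor space or the Hilbert cube as a direct factor. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is locally self-similar.
\item[(ii)] $X$ is the spectrum of a Cartan subalgebra in some separable simple C$^*$-algebra.
\item[(iii)] $X$ is the spectrum of a C$^*$-diagonal in $\mathcal O_2$.
\item[(iv)] $X$ is the spectrum of a C$^*$-diagonal in every unital UCT Kirchberg algebra.
\end{enumerate}
The hypothesis cannot be dropped: the circle satisfies (i), but it is not the spectrum of a C$^*$-diagonal in any Kirchberg algebra.
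\end{thm}

Several ingredients have precedents. We remove isotropy with an auxiliary aperiodic system, as in \cite{SW} and \cite{ES4} (see also \cite{BCSS}, \cite{OY}). The shift in Lemma \ref{Cantor} imitates Cuntz's crossed product picture of $\mathcal O_n$. Adding a summand which factors through a K-trivial algebra is a familiar device from Kirchberg--Phillips theory (cf.\ \cite{Ror}). Concentrating K-theory on a closed set is in the spirit of orbit-breaking (\cite{DPS}).

\medskip

We begin the proof with a convenient presentation of a countable abelian group $\Gamma$. Put $\Lambda=\Gamma\times\N$, and map the free abelian group $\Z^{(\Lambda)}$ onto $\Gamma$ by $e_{(g,k)}\mapsto(-1)^kg$. Every element of $\Gamma$ is the image of infinitely many generators. The kernel has a basis of the form
\begin{equation}\label{basis}
\sum_{\lambda\in S_j}e_\lambda\quad(j\in\N),\qquad S_j\subset\Lambda\text{ finite and non-empty.}
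\end{equation}
Indeed, the elements $e_{(g,k)}+e_{(g,k+1)}$ form a basis for the kernel of the analogous map onto $\Z^{(\Gamma)}$. Every element of $\Z^{(\Gamma)}$ lifts to a sum of distinct generators, so it suffices to add such lifts of a basis of $\ker(\Z^{(\Gamma)}\to\Gamma)$.

\begin{lem}\label{Cantor}
Every $(\Gamma_0,u_0,u_1,\Gamma_1)$ has an $\Omega$-model.
\end{lem}

\begin{proof}
All diagonals in this proof are generated by projections. We use the following observation three times. Suppose that an abelian subalgebra contains approximate units for the whole algebra and for an ideal. If the unique extension property holds in the ideal and in the quotient, then it holds in the whole algebra, and the subalgebra is maximal abelian.

Let $(D_T\subset T)$ be a pair containing the compact operators $\K$ as an ideal, with $\K\cap D_T=c_0$, and let $e\in c_0$ have rank one. For a pair $(D\subset A)$ and a non-zero projection $q\in D$, put
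\[
E(T,A,q):=\K\otimes A+T\otimes q\ \subset\ T\otimes A.
\]
This is an extension of $T/\K$ by $\K\otimes A$. The expectation of $T\otimes A$ maps it onto $c_0\otimes D+D_T\otimes q$. This subalgebra is normalised by the elements $e_{ij}\otimes n$ and $m\otimes q$, where $n\in A$ and $m\in T$ are normalisers, and these generate $E(T,A,q)$. By the observation we obtain a pair, and $a\mapsto e\otimes a$ is a morphism.

\smallskip
\emph{Realising the K-theory.} Fix a minimal homeomorphism $\alpha$ of $\Omega$, and represent $C(\Omega)$ diagonally on $\ell^2(\N)$ by evaluation along a forward orbit. Together with the unilateral shift, it generates an extension $T_1$ of $C(\Omega)\rtimes_\alpha\Z$ by $\K$, with diagonal $c_0+C(\Omega)$. The shift shows that $[e]=0$ in $K_0(T_1)$. Hence the limit $T$ of the algebras $T_1^{\otimes k}$ under $x\mapsto x\otimes e$ is K-trivial. It again contains an ideal $\K$ as above, and $K_*(T/\K)=(0,\Z)$.

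By naturality, the index map of $E(T,A,q)$ sends a generator to $\pm[q]$. So if $K_1(A)=0$ and $[q]$ has infinite order, then $E(T,A,q)$ has K-theory $(K_0(A)/\Z[q],0)$. Start with $A=c_0(\Lambda)$, and apply this successively to the images of the indicator functions of the sets $S_j$ in \eqref{basis}. The limit is a pair whose algebra $A_\Gamma$ has K-theory $(\Gamma,0)$. Then $A_{\Gamma_0}\oplus(A_{\Gamma_1}\otimes T/\K)$ has K-theory $(\Gamma_0,\Gamma_1)$, and its diagonal contains orthogonal non-zero projections $p_0,p_1$ of classes $u_0,u_1$.

\smallskip
\emph{Achieving simplicity.} Let $(D\subset A)$ be a pair and let $p,q\in D$ be non-zero projections. We construct a morphism $\psi$ out of $A$ which is an isomorphism on K-theory, such that $\psi(p)$ is infinite and generates an ideal containing $\psi(q)$.

Let $A^+$ be the unitisation, and let $F$ be the limit of the algebras $(A^+)^{\otimes[-k,k]}$ under $x\mapsto p\otimes x\otimes1$. Write $\rho_0:A^+\to F$ for the inclusion of the term $k=0$. The right shift $\sigma$ is an automorphism of $F$ which preserves the diagonal, and $\sigma(\rho_0(1))=\rho_0(p)$. The algebra $F':=(F\otimes C(\Omega))\rtimes_{\sigma\otimes\alpha}\Z$ is nuclear. It comes from a semidirect product groupoid, which is principal because $\alpha$ has no periodic points. Using the diagonal in $\mathcal O_2$ from \cite{SW}, we obtain a pair with K-trivial algebra
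\[
B:=\rho_0(1)F'\rho_0(1)\otimes\mathcal O_2 .
\]
For the unital morphism $\rho=\rho_0\otimes1:A^+\to B$, the projection $\rho(p)$ is equivalent to the infinite projection $1_B$.

Let $\pi$ be the regular representation of $B$ on $\ell^2$ of an orbit, extended by zero on one additional basis vector, and let $e$ be the projection onto that vector. Put $j(b)=(b,\pi(b))$ and $T':=j(B)+(0\oplus\K)\subset B\oplus\mathcal B(\ell^2)$. Normalisers of $B$ act as weighted partial permutations of the basis. By principality, $\pi$ intertwines the expectation of $B$ with compression to the diagonal. It follows from the observation that $j(D_B)+c_0$ is a diagonal in $T'$, and $j$ is a morphism. Define
\[
\psi:A\longrightarrow E(T',A,q),\qquad\psi(a)=e\otimes a+j(\rho(a))\otimes q.
\]
The summands lie under orthogonal projections of $D_T\otimes1$, so $\psi$ is a morphism. Since $T'/\K=B$ is K-trivial, the first summand is an isomorphism on K-theory and the second induces zero. Finally, $\psi(p)$ dominates a projection equivalent to $j(1)\otimes q$. Thus it is infinite, and the ideal it generates contains $\K\otimes q$ and $\psi(q)$.

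Iterate this step, arranging that the images of any two non-zero diagonal projections from any stage are treated later. A non-zero ideal of the limit contains a non-zero diagonal projection from some stage, and hence all of them. So the limit is simple. Its non-zero diagonal projections are infinite, so the spectrum of the diagonal has no isolated points. The corner given by $p_0+p_1$ is the required model.
\end{proof}

From now on we enlarge relations by gluing. Let $G$ be a relation on $M$. Let $U=\bigsqcup_iU_i$ be a wandering set which is a disjoint union of open sets, and let $\varphi:U\to M$ restrict to an open embedding on each $U_i$. Then $\bar\varphi[u]:=[\varphi(u)]$ is a partially defined map on the set of orbits. We call the pairs $(u,\varphi(u))$ \emph{edges}.

\begin{lem}\label{Glue}
Suppose that $\bar\varphi$ has no periodic points.
\begin{enumerate}
\item[(a)] $G$ and the edges generate a relation $G_\varphi$ on $M$ which contains $G$, with its twist, as an open subgroupoid. Every continuous homomorphism from $G$ to a topological group extends to $G_\varphi$ with any prescribed constant value on the edges.
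\item[(b)] With $\iota$ the inclusion of $C_0(U)$, there is a six-term exact sequence
\[
\cdots\to K_*(C_0(U))\xrightarrow{\iota_*-\varphi_*}K_*(\Cs(G))\to K_*(\Cs(G_\varphi))\to\cdots.
\]
\item[(c)] Suppose that every non-empty open set contains a non-empty open $G$-wandering set on whose orbits some iterate of $\bar\varphi$ is nowhere defined. Then the open $G_\varphi$-wandering sets have dense union.
\end{enumerate}
\end{lem}

\begin{proof}
Put $G_\varphi=\{(x,y):\bar\varphi^m[x]=\bar\varphi^n[y]\text{ for some }m,n\ge0\}$. By aperiodicity, $(x,y)$ determines $m-n$. For each admissible $(m,n)$ there is a factorisation
\[
(x,y)=g_0e_1g_1\cdots e_mg_mf_1^{-1}g_{m+1}\cdots f_n^{-1}g_{m+n}
\]
with $g_j\in G$ and edges $e_j,f_j$. It is unique because $U$ is wandering. The pair $(m,n)$ is minimal exactly when the word is reduced, that is, when it has no subword $ee^{-1}$. Moreover, any composable word $e^{-1}gf$ has $e=f$ and $g$ a unit. Hence $G_\varphi$ is the free product, over $M$, of $G$ and the free groupoid on the edges. Being reduced is a clopen condition, so the spaces of reduced words give $G_\varphi$ an \'etale topology. It is Hausdorff since $G_\varphi$ injects continuously into $M\times M$. Homomorphisms extend letter by letter. So does the twist, which we take to be trivial on the edges. Amenability is checked next.

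Write $A=\Cs(G)$, and let $J$ be the ideal of $A$ generated by $C_0(U)$. Let $S_i\subset\Cs_r(G_\varphi)$ be the space of $C_0$-functions on the edges with range in $U_i$, and let $\mathcal E$ be the closed span of the spaces $AS_iA$. Since $U$ is wandering, $\mathcal E^*\mathcal E\subset A$, so $\mathcal E$ is a correspondence over $A$. Its compact operators form the closed span of $\mathcal E\mathcal E^*$, which contains $J$. As $J\mathcal E=\mathcal E$, an approximate unit of $J$ is one for the compact operators. Thus $J$ is the largest ideal of $A$ acting faithfully by compact operators, and our representation of $\mathcal E$ is covariant. It is injective, generates $\Cs_r(G_\varphi)$, and has a gauge action coming from $m-n$.

By the gauge-invariant uniqueness theorem (\cite[Theorem 6.4]{Kat}), $\Cs_r(G_\varphi)$ is the Cuntz--Pimsner algebra of $\mathcal E$. It is nuclear because $A$ is (\cite[Corollary 7.4]{Kat}), which completes (a). By \cite[Theorem 8.6]{Kat}, there is a six-term sequence as in (b) with first map $\iota_*-[\mathcal E]:K_*(J)\to K_*(A)$. Now $J$ is Morita equivalent to $C_0(U)$, and $\overline{C_0(U_i)\mathcal E}=\overline{S_iA}\cong\overline{C_0(\varphi(U_i))A}$. This gives (b).

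For (c), start with a set $V_0$ as in the hypothesis. If $V_j$ meets $\Sat(U)$, move a non-empty open part of it into some $U_i$ by a bisection of $G$, apply $\varphi$, and shrink the image to a non-empty open $G$-wandering set $V_{j+1}$. The process stops at some $V_m$ disjoint from $\Sat(U)$. This set is $G_\varphi$-wandering, and hence so is the corresponding open subset of $V_0$.
\end{proof}

We turn to the Hilbert cube. A \emph{$Q$-manifold} is a separable metrisable space locally homeomorphic to open subsets of $Q$. Each of its points has arbitrarily small open neighbourhoods homeomorphic to $[0,1)\times Q$; this follows from the homogeneity of $Q$ (see \cite{Cha}). Call a relation \emph{cubical} if its unit space is a $Q$-manifold and its open wandering sets have dense union. A \emph{cube} is an open wandering set homeomorphic to $Q$. For a compact open set $P$, we write $[P]$ for the $K_0$-class of its indicator function.

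\begin{lem}\label{Interval}
There is an untwisted cubical relation $I$ on a compact space with disjoint cubes $Q_0,Q_1$ such that $Q_0\cup Q_1$ is wandering and $[Q_0]=[Q_1]$.
\end{lem}

\begin{proof}
Let $\Z$ act freely on $\T\times[0,\infty]\times Q$ by $(\zeta,t,q)\mapsto(e^{2\pi i\theta}\zeta,2t,q)$, with $\theta$ irrational. The quotient $L$ of the part $0<t<\infty$ is homeomorphic to $\T^2\times Q$. Adjoin $L$ to the unit space as a separate component, making each of its points equivalent to its preimages. This gives a cubical relation $G_L$ on a compact space, in which $L$ is wandering. The ideal belonging to $L\cup\{t<\infty\}$ is Morita equivalent to $C_0(\T\times[0,\infty)\times Q)\rtimes\Z$. It is K-trivial by the Pimsner--Voiculescu sequence, so $[L]=0$.

Next, in $P=[0,1]\times Q$ consider the subsets
\[
C_0=[0,\tfrac12]\times Q\subset W_0=[0,1)\times Q,\qquad C_1=[\tfrac12,1]\times Q\subset W_1=(0,1]\times Q.
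\]
For $i=0,1$, glue a copy $L_i$ of $L$ to $P$ along an open embedding of $W_i$ into $L_i$. Then double $C_i$ by gluing in a copy $W_i'\supset C_i'$ of $W_i$ along $W_i\setminus C_i$. In the resulting non-Hausdorff space, the open sets
\[
Q_i=(P\setminus C_i)\cup C_i',\qquad L_i'=(L_i\setminus C_i)\cup C_i'
\]
are homeomorphic to $Q$ and $L$, and $Q_0\cap Q_1=\emptyset$. On the disjoint union of the seven compact spaces $P,Q_i,L_i,L_i'$, take the relation which identifies copies of the same point. Each of the seven spaces is wandering, and so is $Q_0\cup Q_1$.

Fix $i$ and choose $f\in C_c(W_i,[0,1])$ equal to $1$ near $C_i$. Extending by zero, regard it as a function on each of $P,Q_i,L_i,L_i'$. Write $e_{Y,Y'}$ for the bisection from $Y'$ to $Y$ given by their intersection. Then
\[
\sqrt{1-f}\,\bigl(e_{Q_i,P}+e_{L_i,L_i'}\bigr)+\sqrt f\,\bigl(e_{L_i,P}-e_{Q_i,L_i'}\bigr)
\]
is a compactly supported continuous function on the relation. It is a partial isometry from $1_P+1_{L_i'}$ to $1_{Q_i}+1_{L_i}$.

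Finally, add four copies of $G_L$, and apply Lemma \ref{Glue} to homeomorphisms from their copies of $L$ onto $L_0,L_1,L_0',L_1'$. The iterate $\bar\varphi^2$ is nowhere defined. The resulting relation is cubical, $Q_0\cup Q_1$ is still wandering, and $[Q_0]=[P]=[Q_1]$.
\end{proof}

\begin{lem}\label{Cone}
There is a cubical relation which contains a cube and whose C$^*$-algebra is K-trivial.
\end{lem}

\begin{proof}
Let $I$ be as in Lemma \ref{Interval}, with unit space $M$, and put $p_i=1_{Q_i}$. Let $S=I_\varphi$ for a homeomorphism $\varphi:Q_1\to Q_0$. This relation is cubical, and each $Q_i$ is a cube for it. Write $A=\Cs(S)$. The indicator function $v\in A$ of the edges satisfies $v^*v=p_0$ and $vv^*=p_1$. Let $a:S\to\Z$ be the homomorphism which is $0$ on $I$ and $1$ on the edges. We shall find a twist on $S^3$ for which $[Q_1^3]=0$.

\smallskip
\emph{A cocycle on $S\times S$.} For a function $g$ on a unit space, write $\delta g(x,y)=g(x)-g(y)$. Let $C\subset I$ be compact and symmetric, with $M\subset C$. Choose successively $h_1,\dots,h_n\in C_c(\Sat_I(Q_1),[0,1])$ such that $h_1=1$ on $Q_1$, and $h_{j+1}(x)=1$ whenever $(x,y)\in C$ and $y\in\operatorname{supp}h_j$. Then $h_j(y)\le h_{j+1}(x)$ for $(x,y)\in C$. So the average $g$ of the $h_j$ satisfies $|\delta g|\le1/n$ on $C$, and $g=i$ on $Q_i$.

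We can therefore find continuous functions $g_n:M\to[0,1]$, $n\ge1$, with $g_n=i$ on $Q_i$, such that $\sum_n|\delta g_n|$ converges locally uniformly on $I$. As $\delta g_n=1$ on the edges, $\sum_n|\delta g_n-a|$ converges locally uniformly on $S$. Put $g_0=0$ and
\[
c:=\sum_{n\ge1}\delta\bigl((g_n-g_{n-1})\otimes g_n\bigr):S\times I\longrightarrow\mathbb R.
\]
The $n$-th term at $(k,l)$ is bounded by $|\delta g_n(k)-\delta g_{n-1}(k)|+|\delta g_n(l)|$, so $c$ is a continuous homomorphism. It satisfies
\begin{equation}\label{ends}
c(k,y)=0\quad(y\in Q_0),\qquad c(k,y)=a(k)\quad(y\in Q_1).
\end{equation}

By Lemma \ref{Glue}(a), the restriction of $e^{2\pi ic}$ to $M\times I$ extends to a homomorphism $b'$ on $M\times S$ with value $1$ on the edges. For fixed $k\in S$, the elements $l\in S$ with
\[
e^{2\pi ic(k,r(l))}\,b'(s(k),l)=b'(r(k),l)\,e^{2\pi ic(k,s(l))}
\]
form a subgroupoid. It contains $I$, and by \eqref{ends} it contains the edges. So the equation always holds, and the common value defines a continuous homomorphism $b:S\times S\to\T$ extending $e^{2\pi ic}$.

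Pointwise multiplication by $e^{2\pi ita}$, $e^{2\pi itc}$ and $b$ gives automorphisms $\gamma_t$ of $A$, $\beta_t$ of $A\otimes\Cs(I)$ and $\beta$ of $A\otimes A$, respectively. The automorphism $\beta$ extends $\beta_1$, and it fixes $1\otimes v$ and $A\otimes p_i$ pointwise.

\smallskip
\emph{Its action on K-theory.} We claim that there is $\eta\in K_0(A\otimes A)$ with
\begin{equation}\label{eta}
\beta_*\eta-\eta=[p_1\otimes p_1].
\end{equation}
Since $[p_0]=[p_1]$ in $K_0(\Cs(I))$, there are $m$ and a partial isometry $w\in M_{m+1}(\Cs(I))$ from $p_1\oplus1_m$ to $p_0\oplus1_m$. The unitary $x=(v\oplus1_m)w+((1-p_1)\oplus0)$ satisfies
\begin{equation}\label{loop}
\gamma_t(x)x^*=(e^{2\pi it}p_1+1-p_1)\oplus1_m.
\end{equation}
The unitaries $x_i=x\otimes p_i+1\otimes(1-p_i)$ have the same class $[x]\times[p_i]$ in $K_1(A\otimes\Cs(I))$. After stabilising, join $x_0$ to $x_1$ by a path $\ell$ of unitary matrices over $A\otimes\Cs(I)$. Conjugation by a rotation in $\Cs(1,1\otimes v)$ gives a path from $x_1$ back to $x_0$ over $A\otimes A$, and this path is fixed by $\beta$. Let $\eta$ be the class of the resulting loop under the Bott isomorphism $\pi_1(U_\infty(A\otimes A))\cong K_0(A\otimes A)$.

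By \eqref{ends}, $\beta_t$ fixes $x_0$ and acts as $\gamma_t$ on $A\otimes p_1$. The square $(t,t')\mapsto\beta_t(\ell(t'))$ shows that $\beta(\ell)$ is homotopic, with fixed endpoints, to $\ell$ followed by the loop $t\mapsto\beta_t(x_1)$. By \eqref{loop}, this loop represents $[p_1\otimes p_1]$. This proves \eqref{eta}.

\smallskip
\emph{The twist.} On $S^2\times S$, take the continuous $2$-cocycle
\[
\bigl((k,l),(k',l')\bigr)\longmapsto b(k')^{a(l)},
\]
and let $B$ be the twisted groupoid algebra. The cocycle is trivial on $S^2\times I$, so $B$ contains $(A\otimes A)\otimes\Cs(I)$. Hence the maps $y\mapsto y\otimes p_0$ and $y\mapsto y\otimes p_1$ from $A\otimes A$ to $B$ agree on K-theory. On the other hand, in $B$ we have
\[
(1\otimes v)(y\otimes p_0)(1\otimes v)^*=\beta(y)\otimes p_1.
\]
It follows that $(\beta_*\eta-\eta)\times[p_1]$ vanishes in $K_0(B)$. By \eqref{eta}, the cube $P=Q_1^3$ has class zero.

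Now take the increasing union of the twisted relations $(S^3)^n\times\prod_{j>n}P$, in which each $P$ carries the trivial relation. It is cubical and contains the cube $P^\N$. As $P$ is contractible, its K-theory is the limit of the groups $K_*(B^{\otimes n})$ under the external product with $[P]=0$.
\end{proof}

\begin{lem}\label{Cube}
Every $(\Gamma_0,u_0,u_1,\Gamma_1)$ has a $Q$-model.
\end{lem}

\begin{proof}
\emph{Realising the K-theory.} Present $\Gamma$ as in \eqref{basis}, and choose distinct points $x_\lambda\in Q$ for $\lambda\in\Lambda$. Take a copy $Q_S$ of $Q$ for each finite $S\subset\Lambda$. Declare the copies of $x$ in $Q_S$ and $Q_{S'}$ equivalent unless $x=x_\lambda$ for some $\lambda\in S\triangle S'$. This is a cubical relation. The cube $Q_\emptyset$ generates an ideal Morita equivalent to $C(Q)$, with quotient $\bigoplus_\Lambda\K$. Thus $K_1=0$. The rank at a point different from all $x_\lambda$, together with the quotient map, identifies $K_0$ with $\Z\oplus\Z^{(\Lambda)}$, and $[Q_S]=(1,\sum_{\lambda\in S}e_\lambda)$.

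Add countably many copies of the relation of Lemma \ref{Cone}, and glue their cubes to $Q_\emptyset$ and to the $Q_{S_j}$. By Lemma \ref{Glue}, the result is a cubical relation $G_\Gamma$ with K-theory $(\Gamma,0)$, in which $[Q_{\{\lambda\}}]$ is the image of $e_\lambda$. Give $\mathbb R$ the trivial relation. Then $G_{\Gamma_0}\sqcup(G_{\Gamma_1}\times\mathbb R)$ is cubical, has K-theory $(\Gamma_0,\Gamma_1)$, and contains disjoint cubes of classes $u_0$ and $u_1$.

\smallskip
\emph{An aperiodic map.} Identify $Q$ with the product of the closed unit disc and a Hilbert cube, and let $t$ be the distance of the disc coordinate from the boundary circle. On $\{t<\frac14\}$, let $\tau$ rotate the disc coordinate by an irrational multiple of $2\pi$, triple $t$, and fix the other coordinate. Its image is $\{t<\frac34\}$. Cover $\{t\ge\frac34\}$ by finitely many open copies of $[0,1)\times Q$ inside $\{t>\frac12\}$. Choose equally many disjoint open copies inside $\{\frac14<t<\frac12\}$, and let $\tau$ map them homeomorphically onto the former.

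This defines a surjection $\tau:W\to Q$, where $W$ is a finite disjoint union of open sets on each of which $\tau$ is an open embedding. For every $t_0>0$, some iterate of $\tau$ is nowhere defined on $\{t>t_0\}$. On $\{t=0\}$ it is an irrational rotation. So $\tau$ has no periodic points.

\smallskip
\emph{Achieving simplicity.} Let $G$ be a cubical relation on $M$, let $V\subset M$ be non-empty and open, and let $C\subset M$ be compact. Cover $C$ by finitely many open copies of $[0,1)\times Q$, and choose equally many disjoint open copies in a wandering subset of $V$. Let $U$ be the union of the latter, and let $\varphi:U\to M$ map them homeomorphically onto the former.

Apply Lemma \ref{Glue} to the relation $G\times Q$ and the map $\varphi\times\tau$ on $U\times W$. The induced map on orbits acts by $\tau$ in the second coordinate. Hence it has no periodic points, and the hypothesis of (c) holds. We obtain a cubical relation $G'$ on $M\times Q$ in which $\Sat(V\times Q)$ contains $C\times Q$. Since $C_0(U\times W)$ is a contractible algebra, the morphism $\Cs(G)\to\Cs(G)\otimes C(Q)\subset\Cs(G')$ is an isomorphism on K-theory.

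Iterate this step. Arrange that, for every stage, the preimages of every basic open set $V$ and every member $C$ of a compact exhaustion are treated together at some later stage. The limit pair is simple, has the same K-theory, and has spectrum $M\times Q^\N$. The preimages of the two chosen cubes are homeomorphic to $Q$, and we restrict to their union.
\end{proof}

We can now pass from $Z$ to a general space.

\begin{lem}\label{Space}
Let $Z\in\{\Omega,Q\}$, and let $X\cong X\times Z$ be non-empty, compact, metrisable and locally self-similar. There is a minimal relation on $X$ whose C$^*$-algebra has $(K_0,[1],K_1)\cong(\Z,1,0)$.
\end{lem}

\begin{proof}
The space $X$ has no isolated points, and it has the following property.
\begin{itemize}
\item[($\dagger$)] For every non-empty open $V\subset X$, there is an open cover of $X$ such that any finite disjoint union of open subsets of its members is homeomorphic to an open subset of $V$.
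\end{itemize}
Here the disjoint union is the abstract one, so the subsets may overlap in $X$. To see ($\dagger$), identify $X$ with $X\times Z$ and choose a non-empty open box $V'\times V''\subset V$. Use the open boxes $W'\times W''$ in which $W'$ embeds openly into $V'$, and $W''$ is homeomorphic to $\Omega$ or to $[0,1)\times Q$, respectively. The set $V''$ contains any finite number of disjoint open copies of $W''$.

Fix $x_0\in X$ and a $Z$-model $H$ for $(\Z,0,1,0)$, and let $H_i$ be its restriction to $\{i\}\times Z$. By the K\"unneth formula, tensoring with the unit of $\Cs(H_1)$ is an isomorphism on K-theory. Tensoring with the unit of $\Cs(H_0)$ induces zero.

\smallskip
\emph{Building blocks.} A \emph{configuration} consists of an untwisted relation $R$ on $X$ with orbits of bounded finite size, a finite set $N$, a locally constant homomorphism $\pi:R\to\operatorname{Sym}(N)$, and a labelling $\varepsilon:X\times N\to\{0,1,*\}$. We require:
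\begin{enumerate}
\item[(1)] The sets $\varepsilon^{-1}(0)$ and $\varepsilon^{-1}(1)$ are open.
\item[(2)] For each $n\in N$, if one of the functions $\varepsilon(x,n)$ and $\varepsilon(x',\pi(x',x)n)$ of $(x',x)\in R$ takes the value $*$ at some point, then the two functions agree near that point.
\item[(3)] The open invariant set $X^\circ=\{x:\varepsilon(x,n)\ne*\text{ for all }n\}$ is dense and contains $x_0$. The orbit size of $R$ is constant near $x_0$.
\end{enumerate}
Condition (2) is preserved by products and inverses, so it can be checked on generators of $R$.

If the orbit size is constant near $x$, then the saturation of a small neighbourhood of $x$ consists of disjoint copies of that neighbourhood, one at each point of $[x]$. Such a neighbourhood is wandering, and its compact subsets have compact saturation. The orbit size is bounded and lower semicontinuous, so every non-empty open set contains such points $x$.

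A configuration defines a relation $G$ on $X\times Z^N$. We let $(x',z')$ and $(x,z)$ be equivalent if $(x',x)\in R$ and, for every $n\in N$ and $n'=\pi(x',x)n$,
\[
\begin{cases}
z'_{n'}=z_n&\text{if }\varepsilon(x,n)=*,\\[2pt]
\bigl((\varepsilon(x',n'),z'_{n'}),(\varepsilon(x,n),z_n)\bigr)\in H&\text{otherwise.}
\end{cases}
\]
A basic bisection through such an element is formed from a small bisection of $R$, identity maps in the coordinates of the first kind, and bisections of $H$ in those of the second kind. By (1) and (2), these sets lie in $G$ and define an \'etale topology. The twist is the product of the twists of $H$ over the coordinates of the second kind. This is consistent where the kind changes, since the twist of $H$ is canonically trivial over units.

To check amenability, consider the function $|[x]|+|\{n:\varepsilon(x,n)\ne*\}|$ on $X$. It is invariant and bounded, and both summands are lower semicontinuous. So it defines a finite filtration by open invariant sets, and both summands are locally constant on each level set. A level set is therefore covered by relatively open $R$-wandering sets $Y$ with constant labels. Over such a set, $G$ is the product of $Y$ with copies of $H_0$, $H_1$ and $Z$. Thus $G$ is amenable over each level set, and hence amenable (see \cite{AR}).

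Let $O$ be the $R$-orbit of $x_0$, and let $q:\Cs(G)\to F:=\Cs(G|_{O\times Z^N})$ be the quotient map. We shall maintain one more condition:
\begin{enumerate}
\item[(4)] $(K_0(F),[1],K_1(F))\cong(\Z,1,0)$.
\end{enumerate}
All four conditions hold when $R$ is trivial and $N$ is empty.

\smallskip
\emph{The inductive step.} Suppose (1)--(4) hold. Let $\xi\in\ker q_*$, and let $V\subset X$ be non-empty and open. We construct a configuration satisfying (1)--(4), with $N'\supset N$, whose relation $G'$ contains $G\times Z^{N'\setminus N}$ as an open subgroupoid. The resulting unital morphism $\psi:\Cs(G)\to\Cs(G')$ will have these properties:
\begin{enumerate}
\item[(A)] $\psi_*\xi=0$.
\item[(B)] Every $G'$-orbit meets $V\times W\times Z^{N'\setminus N}$, for every non-empty open $W\subset Z^N$.
\item[(C)] $q'_*\psi_*=\vartheta q_*$ for an isomorphism $\vartheta:K_*(F)\to K_*(F')$.
\end{enumerate}

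By exactness, $\xi$ comes from the ideal over $X\setminus O$. By (3), $O$ has arbitrarily small open invariant neighbourhoods $Y_1$. Choose one so small that $Y_0=X\setminus\overline{Y_1}$ meets $V$ and $\xi$ comes from the ideal over $Y_0$. Form $N_1$ by adding to $N$ one coordinate, fixed by $\pi$, with label $i$ on $Y_i$ and label $*$ on $\partial Y_1$. This is again a configuration, and $X^\circ$ now refers to it. Over $Y_0$ we have replaced $G$ by $G\times H_0$, which ensures (A).

Choose a non-empty open wandering set $V_0\subset V\cap Y_0\cap X^\circ$ whose saturation consists of finitely many disjoint copies of it. Let $V_1$ be non-empty and open with $\overline{V_1}\subset V_0$. Then $\Sat(\overline{V_1})$ is compact. By ($\dagger$), we can cover $X\setminus\Sat(V_0)$ by finitely many open sets $W_i$ which are homeomorphic to disjoint open sets $U_i\subset V_1$. Choosing the $W_i$ small, we arrange that they miss $\Sat(\overline{V_1})$ and that their boundaries miss the finite set $O$. Let $\varphi$ be given by these homeomorphisms $U_i\to W_i$ on $U=\bigsqcup_iU_i$.

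The iterate $\bar\varphi^2$ is nowhere defined, so we may put $R'=R_\varphi$. An $R'$-orbit consists of one $R$-orbit $[x]$ outside $\Sat(U)$ together with the $R$-orbits of the points of $\varphi^{-1}([x])$. Hence the $R'$-orbits have bounded size, their size is constant near $x_0$, and they all meet $V_0$. In what follows, saturations still refer to $R$.

Let $N'=N_1\sqcup\{\bar n:n\in N_1\}$. Extend $\pi$ by letting $R$ fix each $\bar n$, and by letting the edges exchange $n$ and $\bar n$ for all $n\in N_1$. Keep the labels on $N_1$, and put
\[
\varepsilon(x,\bar n)=
\begin{cases}
\varepsilon(\varphi(u),n)&\text{if }(x,u)\in R\text{ with }u\in U,\\
*&\text{if }x\in\partial\Sat(U),\\
1&\text{if }x\notin\overline{\Sat(U)}.
\end{cases}
\]
The map $x\mapsto\varphi(u)$ is a local homeomorphism on $\Sat(U)$, and $x_0\notin\overline{\Sat(U)}$. So (1) and (3) hold. Condition (2) holds on $R$ because the new labels are $R$-invariant. Along an edge, the labels of $(u,\bar n)$ and $(\varphi(u),n)$ agree by definition, while neither $(u,n)$ nor $(\varphi(u),\bar n)$ has label $*$. Thus (2) holds on $R'$. Since $R$ fixes the coordinates in $N'\setminus N$ and preserves their labels, $G\times Z^{N'\setminus N}$ is open in $G'$.

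As $H$ is minimal, each $G'$-orbit projects onto a whole $R'$-orbit, and so has a point over $V_0$. There no coordinate in $N$ has label $*$, so these coordinates can be moved into $W$. This proves (B).

The $R'$-orbit of $x_0$ is the union of $O$ and finitely many $R$-orbits in $Y_0$. Accordingly, $q'\psi$ is a sum of orthogonal $^*$-homomorphisms, one for each of these $R$-orbits. The summand for an orbit in $Y_0$ factors through tensoring with the unit of $\Cs(H_0)$, so it vanishes on K-theory. On $O$, all coordinates in $N'\setminus N$ have label $1$. The summand for $O$ is therefore
\[
\Cs(G)\xrightarrow{\ q\ }F\longrightarrow F\otimes\Cs(H_1)^{\otimes(N'\setminus N)}\subset F',
\]
where the last inclusion is that of a full corner. This proves (C). Since $q'\psi$ is unital, (4) follows as well.

\smallskip
\emph{The limit.} Iterate the step so that every member of a countable basis of $X$ is used infinitely often as $V$, and every element of $\ker q_*$ at every stage is eventually treated. By (C), its images remain in the kernels. By (4) and (C), the maps $q_*$ induce a map from the K-theory of the limit onto $(\Z,0)$ which sends $[1]$ to $1$. It is injective by (A). The limit is simple by (B), and its diagonal has spectrum $X\times Z^\N\cong X$.
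\end{proof}

The last lemma deals with the circle. It is a version of the classical principle that one-dimensional pseudogroups without holonomy preserve a measure (\cite{Sac}, \cite{Lev}). We include a direct proof.

\begin{lem}\label{Circle}
Every minimal principal \'etale groupoid with unit space $\T$ has an invariant probability measure.
\end{lem}

\begin{proof}
Let $V_k$ be open arcs shrinking to a point $x$. Call a closed arc \emph{$k$-small} if an open bisection defined on it maps it into $V_k$. The supremum of the lengths of $k$-small arcs tends to zero. Otherwise, one non-degenerate arc $J$ would be $k$-small for infinitely many $k$. Some bisection maps a neighbourhood of $x$ into the interior of $J$, so some bisection would map $J$ into its own interior. It would have a fixed point. By principality its fixed points form a clopen set, so it would be the identity on $J$, which is absurd.

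By minimality and compactness, $\T$ can be cut into finitely many $k$-small arcs. Choose such a division with the least possible number $n_k$ of cut points, and let $\mu_k$ be the uniform probability measure on these points. Then $n_k\to\infty$.

Let $\theta$ be a bisection defined on a closed arc $J$. Replace the cut points in $J$ by the endpoints of $J$ and the preimages of the cut points in $\theta(J)$. This is again a division into $k$-small arcs. The choice of $n_k$, and the same argument for $\theta^{-1}$, give $|\mu_k(J)-\mu_k(\theta(J))|\le2/n_k$. Approximating continuous functions by step functions, we see that every weak$^*$ cluster point of $(\mu_k)$ is invariant.
\end{proof}

It remains to assemble the pieces. The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) are clear. If (ii) holds, the associated groupoid is minimal, and its bisections give (i).

Assume (i), and let $A$ be a unital UCT Kirchberg algebra. Let $Z\in\{\Omega,Q\}$ be a direct factor of $X$. Then $X\cong X\times Z$, because $Z\cong Z\times Z$. A corner of a suitable $Z$-model is a pair $C(Z)\subset A_Z$, with $A_Z$ simple and with the same K-theory and unit class as $A$. Let $C(X)\subset B_X$ be the pair from Lemma \ref{Space}, and let $H_0,H_1$ be as in its proof. The algebra
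\[
A':=B_X\otimes A_Z\otimes\Cs(H_1)
\]
is unital, simple, separable and nuclear, and it has a diagonal with spectrum $X\times Z\times Z\cong X$. It satisfies the UCT. By the K\"unneth formula, it has the same K-theory and unit class as $A$.

The unit of $\Cs(H_0)$ has class zero, so this algebra is not stably finite, and neither is the Morita equivalent algebra $\Cs(H_1)$. By a theorem of Kirchberg, the minimal tensor product of a simple algebra which is not stably finite with a simple algebra which is not of type I is purely infinite (\cite[Theorem 4.1.10]{Ror}). Hence $A'$ is a Kirchberg algebra. Unital UCT Kirchberg algebras are classified by $(K_0,[1],K_1)$ (the Kirchberg--Phillips theorem, \cite[Theorem 8.4.1]{Ror}), so $A'\cong A$. This proves (iv).

Finally, a simple separable C$^*$-algebra containing a diagonal with spectrum $\T$ has a tracial state, obtained by composing the expectation with the measure from Lemma \ref{Circle}. It is therefore not a Kirchberg algebra, and the theorem is proved. \hfill\qedsymbol

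\begin{rmk}
\begin{enumerate}
\item[(i)] Homogeneous spaces are locally self-similar. So $Y\times\Omega$ and $Y\times Q$ occur in every unital UCT Kirchberg algebra whenever $Y$ is a homogeneous compact metrisable space, such as a sphere, a solenoid, a Menger compactum or the pseudo-arc. For $Y$ a point, this extends the main theorem of \cite{SW} to all these algebras, including $\mathcal O_\infty$.
\item[(ii)] Every compact $Q$-manifold $M$ is locally self-similar and satisfies $M\cong M\times Q$, and the product of a compact polyhedron with $Q$ is a $Q$-manifold (\cite{Cha}). Hence each of these algebras has diagonals with locally contractible spectra of every non-empty finite homotopy type. In particular, $\mathcal O_2$ has a diagonal whose spectrum is contractible and has the fixed point property.
\end{enumerate}
\end{rmk}

\begin{que}
\begin{enumerate}
\item[(i)] Which closed manifolds of dimension at least two are spectra of C$^*$-diagonals in $\mathcal O_2$? Is the two-sphere one of them?
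\item[(ii)] Does the theorem remain true if $X$ has a Cantor factor only locally, as a solenoid does?
\item[(iii)] Is the twist in Lemma \ref{Cone} necessary, or does $\mathcal O_2$ have an untwisted principal groupoid model on the Hilbert cube?
\end{enumerate}
\end{que}

\begin{thebibliography}{99}

\bibitem{AR} C.~Anantharaman-Delaroche and J.~Renault, \emph{Amenable groupoids}, Monogr. Enseign. Math. 36, Geneva, 2000.

\bibitem{BL} S.~Barlak and X.~Li, Cartan subalgebras and the UCT problem, \emph{Adv. Math.} 316 (2017).

\bibitem{BCSS} J.~H. Brown, L.~O. Clark, A.~Sierakowski and A.~Sims, Purely infinite simple C$^*$-algebras that are principal groupoid C$^*$-algebras, \emph{J. Math. Anal. Appl.} 439 (2016).

\bibitem{Cha} T.~A. Chapman, \emph{Lectures on Hilbert cube manifolds}, CBMS Regional Conf. Ser. in Math. 28, Amer. Math. Soc., 1976.

\bibitem{Cun} J.~Cuntz, Simple C$^*$-algebras generated by isometries, \emph{Comm. Math. Phys.} 57 (1977).

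\bibitem{DPS} R.~J. Deeley, I.~F. Putnam and K.~R. Strung, Orbit-breaking in Deaconu--Renault groupoids and models for UCT Kirchberg algebras, arXiv:2609.31883.

\bibitem{ES1} S.~Evington and P.~Sibbel, C$^*$-diagonals with Cantor spectrum in Cuntz algebras, arXiv:2506.22163.

\bibitem{ES2} S.~Evington and P.~Sibbel, Principal groupoid models for Cuntz algebras and their dynamic asymptotic dimension, arXiv:2512.01812.

\bibitem{ES3} S.~Evington and P.~Sibbel, Principal groupoid models for stable UCT Kirchberg algebras, arXiv:2605.30147.

\bibitem{ES4} S.~Evington and P.~Sibbel, Every classifiable simple C$^*$-algebra has a C$^*$-diagonal, arXiv:2611.04648.

\bibitem{Kat} T.~Katsura, On C$^*$-algebras associated with C$^*$-correspondences, \emph{J. Funct. Anal.} 217 (2004).

\bibitem{Kum} A.~Kumjian, On C$^*$-diagonals, \emph{Canad. J. Math.} 38 (1986).

\bibitem{Lev} G.~Levitt, Non-nesting actions on real trees, \emph{Bull. London Math. Soc.} 30 (1998).

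\bibitem{Li} X.~Li, Every classifiable simple C$^*$-algebra has a Cartan subalgebra, \emph{Invent. Math.} 219 (2020).

\bibitem{LiM} X.~Li, Constructing Menger manifold C$^*$-diagonals in classifiable C$^*$-algebras, \emph{Int. Math. Res. Not.} (2022).

\bibitem{OY} D.~Oyetunbi and D.~Yang, A principal groupoid model for Kirchberg algebras, arXiv:2612.15759.

\bibitem{Ren} J.~Renault, Cartan subalgebras in C$^*$-algebras, \emph{Irish Math. Soc. Bull.} 61 (2008).

\bibitem{Ror} M.~R{\o}rdam, \emph{Classification of nuclear, simple C$^*$-algebras}, Encyclopaedia Math. Sci. 126, Springer, 2002.

\bibitem{Sac} R.~Sacksteder, Foliations and pseudogroups, \emph{Amer. J. Math.} 87 (1965).

\bibitem{SW} P.~Sibbel and W.~Winter, A Cantor spectrum diagonal in $\mathcal O_2$, arXiv:2409.03511.

\bibitem{Tak} T.~Takeishi, On nuclearity of C$^*$-algebras of Fell bundles over \'etale groupoids, \emph{Publ. Res. Inst. Math. Sci.} 50 (2014).

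\end{thebibliography}

\end{document}
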